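\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,booktabs}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\newcommand{\aA}{\mathcal{A}}
\newcommand{\plac}{\mathsf{plac}}
\newcommand{\sylv}{\mathsf{sylv}}
\newcommand{\taig}{\mathsf{taig}}
\newcommand{\baxt}{\mathsf{baxt}}
\newcommand{\des}{\operatorname{des}}
\newcommand{\Z}{\mathbb{Z}}

\begin{document}

\title[Diameters of cyclic shift graphs]{Diameters of cyclic shift graphs of plactic, sylvester, taiga, and Baxter monoids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Two elements of a monoid are adjacent in its cyclic shift graph if they have the forms $xy$ and $yx$. Cain and Malheiro conjectured that, for the plactic, sylvester, and taiga monoids of rank $n$, the largest diameter of a connected component of this graph is $n-1$; they obtained the upper bounds $2n-3$, $n$, and $n$. This paper proves all three conjectures. In the plactic case, every component involving $n$ distinct symbols has diameter exactly $n-1$. Two questions of the same authors on the Baxter monoid are also answered: its components are classified by explicit invariants, and their largest diameter in rank $n$ is shown to grow linearly with $n$.
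\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Write $s\sim t$ when the elements $s$ and $t$ of a monoid $M$ can be factored as $s=xy$ and $t=yx$. The \emph{cyclic shift graph} $K(M)$ has the elements of $M$ as its vertices and the pairs $s\sim t$ as its edges. For the plactic monoid, Lascoux \& Sch\"utzenberger \cite[\S~4]{LS} showed that two Young tableaux are joined by a path exactly when they have the same evaluation, that is, the same number of copies of each symbol. Choffrut \& Merca\c{s} \cite[Theorem~17]{ChM} showed that in rank $n$ a path of length $2n-2$ always exists, however large the tableaux are.

Cain \& Malheiro \cite{CM} lowered this bound to $2n-3$ and took up the same problem for other `plactic-like' monoids. They found the maximum diameter of a component for the hypoplactic and stalactic monoids. For the sylvester and taiga monoids they proved that it is $n-1$ or $n$. On the evidence of computer experiments, they conjectured that it is $n-1$ for the plactic, sylvester, and taiga monoids alike. For the Baxter monoid they showed that the evaluation does not determine the component, and asked how the components can be characterized and whether their diameters are bounded in each rank. Later work of Cain, Malheiro \& Silva \cite{CMS} treats patience sorting monoids, but the bounds of \cite{CM} appear to have remained the best known for the four monoids considered here.

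This paper proves the three conjectures and answers both questions; see Table~\ref{tbl:results}. The exact maximum diameter for the Baxter monoid is not determined.

\begin{table}[ht]
\centering
\caption{Largest diameter of a connected component in rank $n\geq 2$.}
\label{tbl:results}
\begin{tabular}{lccccl}
\toprule
 & \multicolumn{2}{c}{\textit{Bounds in} \cite{CM}} & \multicolumn{2}{c}{\textit{This paper}} & \\
\cmidrule(lr){2-3}\cmidrule(lr){4-5}
\textit{Monoid} & \textit{Lower} & \textit{Upper} & \textit{Lower} & \textit{Upper} & \textit{See}\\
\midrule
$\plac_n$ & $n-1$ & $2n-3$ & $n-1$ & $n-1$ & Theorem~\ref{thm:plac}\\
$\sylv_n$ & $n-1$ & $n$ & $n-1$ & $n-1$ & Theorem~\ref{thm:sylv}\\
$\taig_n$ & $n-1$ & $n$ & $n-1$ & $n-1$ & Theorem~\ref{thm:taig}\\
$\baxt_n$ & none & none & $\lfloor n/2\rfloor$ & $7n-6$ & Theorem~\ref{thm:baxt}\\
\bottomrule
\end{tabular}
\end{table}

The earlier plactic bounds come from travelling from one tableau to a row in $n-1$ shifts, and then from the row to the other tableau. Here two such journeys are made at the same time, one on the large symbols and one on the small symbols. For the sylvester monoid, a block of symbols is grown outwards from the middle of the alphabet, two symbols per shift, so that every element is brought near a common centre. For the Baxter monoid, the problem is recast in terms of circular words and solved by induction on the rank.

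\section{Preliminaries}

\subsection{Alphabets and words}

Let $\aA_n=\{1<2<\dots<n\}$, and let $\varepsilon$ be the empty word. The \emph{evaluation} of $w\in\aA_n^*$ is the tuple $(\mu_1,\dots,\mu_n)$ in which $\mu_i=|w|_i$ counts the occurrences of $i$ in $w$. The word $w$ is \emph{standard} if every $\mu_i$ is $1$. A \emph{row} is a weakly increasing word, possibly empty. For a symbol $b$, the subwords of $w$ formed by its symbols that are at most $b$ and by those greater than $b$ are denoted $w_{\leq b}$ and $w_{>b}$.

\subsection{Cyclic shifts}

Each monoid below is a quotient of $\aA_n^*$ by a congruence that preserves evaluations. Within each section that congruence is written $\equiv$, and words stand for the elements they represent. Thus $u\sim v$ means that $u\equiv xy$ and $v\equiv yx$ for some words $x,y$. Write $u\sim^d v$ if $u$ and $v$ are at distance at most $d$ in the cyclic shift graph.

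All elements of a component have the same evaluation. Moreover, the defining relations depend only on the relative order of symbols. So a component involving $k$ distinct symbols is isomorphic to a component in rank $k$ that involves every symbol of $\aA_k$. \emph{In the lemmata and propositions of Sections~\ref{sec:plac}--\ref{sec:baxt}, the elements to be compared are therefore assumed to have a common evaluation $(\mu_1,\dots,\mu_n)$ with every $\mu_i\geq1$.}

\subsection{Descents}

For a standard word $w$, let $\des(w)$ be the number of $i$ such that $i+1$ is to the left of $i$. This is the last term of the cocharge sequence of \cite[\S~2.4]{CM}, and the next lemma is a form of the lower bound argument given there.

\begin{lemma}\label{lem:des}
Suppose that, on standard words, each defining relation of the monoid interchanges two adjacent symbols that differ by at least $2$. If $u,v$ are standard and $u\sim^d v$, then $|\des(u)-\des(v)|\leq d$.
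\end{lemma}

\begin{proof}
By hypothesis, congruent standard words have the same value of $\des$. If $xy$ is standard and $\chi$ is the indicator function of the set of symbols in $y$, then
\[
\des(yx)-\des(xy)=\sum_{i=1}^{n-1}\bigl(\chi(i+1)-\chi(i)\bigr)=\chi(n)-\chi(1)\in\{-1,0,1\}.\qedhere
\]
\end{proof}

\section{Plactic monoid}\label{sec:plac}

The monoid $\plac_n$ is defined by the Knuth relations
\[
acb\equiv cab\quad(a\leq b<c),\qquad bac\equiv bca\quad(a<b\leq c).
\]
Its elements correspond to Young tableaux over $\aA_n$, a tableau being represented by the concatenation of its rows from bottom to top. Three standard facts will be used; see \cite[Chapters~2--3 and Appendix~A]{Fulton}.
\begin{itemize}
\item[F1] Congruent words have the same maximum length of a strictly decreasing subword.
\item[F2] The product $aT$ of a symbol and a tableau is given by column insertion. If $a$ exceeds every entry of the first column, it is added at the bottom of that column. Otherwise it replaces the smallest entry that is at least $a$, and that entry is inserted into the next column in the same way.
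\item[F3] Reversing a word and replacing each symbol $a$ by $n+1-a$ induces an anti-automorphism of $\plac_n$. It takes rows to rows.
\end{itemize}

The lower bound $n-1$ was proved in \cite[\S~4]{CM} for the standard evaluation. It holds for every evaluation:

\begin{lemma}\label{lem:placlower}
Let $T=1^{\mu_1}\cdots n^{\mu_n}$ and $U=n^{\mu_n}\cdots1^{\mu_1}$. If $T\sim^d U$, then $d\geq n-1$.
\end{lemma}

\begin{proof}
Let $T=T_0,T_1,\dots,T_d=U$ satisfy $T_{i-1}\equiv x_iy_i$ and $T_i\equiv y_ix_i$. Then $T_{i-1}^{r+1}\equiv x_iT_i^ry_i$ for all $r$, and so $T^{d+1}\equiv x_1\cdots x_d\,U\,y_d\cdots y_1$. The right-hand side has a strictly decreasing subword of length $n$. The left-hand side is a product of $d+1$ rows, so it has none longer than $d+1$. Now apply F1.
\end{proof}

The upper bound depends on two factorizations that are dual to each other.

\begin{lemma}\label{lem:factor}
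Let $k\in\aA_n$.
\begin{enumerate}
\item Let $W$ be a word in symbols at least $k$, and let $\mu=|W|_k$. There are a word $A$ and a row $S$, both in symbols greater than $k$, such that
\[
LW\equiv A\,L\,k^{\mu}S\quad\text{for every row $L$ in symbols less than $k$.}
\]
\item Let $V$ be a word in symbols at most $k$, and let $\mu=|V|_k$. There are a row $R$ and a word $B$, both in symbols less than $k$, such that
\[
VH\equiv R\,k^{\mu}H\,B\quad\text{for every row $H$ in symbols greater than $k$.}
\]
\end{enumerate}
In particular, $W\equiv Ak^\mu S$ and $V\equiv Rk^\mu B$.
\end{lemma}

\begin{proof}
In the tableau of $W$, all symbols $k$ lie at the start of the top row. Let that row be $k^\mu S$, and let $A$ be the concatenation of the other rows from bottom to top.

Suppose a symbol not exceeding the top left entry of a tableau is column-inserted. It displaces the top entry of the first column, which displaces the top entry of the second column, and so on. The effect is to prefix the new symbol to the top row and leave the other rows unchanged. By F2, the tableau of $LW$ arises by inserting the symbols of $L$ from right to left, and each insertion is of this kind. Hence it has top row $Lk^\mu S$ and the same lower rows as before. This proves part~(1), and part~(2) follows by F3.
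\end{proof}

\begin{proposition}\label{prop:placupper}
If $T,U\in\plac_n$ have the same evaluation, then $T\sim^{n-1}U$.
\end{proposition}

\begin{proof}
Let $b_k=k^{\mu_k}$. Define words $W_1,\dots,W_n$ by working forwards from $W_1=T$. Given $W_k$, take $A_k$ and $S_k$ from Lemma~\ref{lem:factor}(1), so that $W_k\equiv A_kb_kS_k$, and set
\[
W_{k+1}=S_kA_k.
\]
Define words $V_n,\dots,V_1$ by working backwards from $V_n=U$. Given $V_k$, take $R_k$ and $B_k$ from Lemma~\ref{lem:factor}(2), so that $V_k\equiv R_kb_kB_k$, and set
\[
V_{k-1}=B_kR_k.
\]
By induction, $W_k$ is a rearrangement of $b_k\cdots b_n$ and $V_k$ is a rearrangement of $b_1\cdots b_k$, so the lemma applies at each stage. Note that $R_1$, $B_1$, $A_n$, and $S_n$ are empty.

For $k=1,\dots,n$, let
\[
T_k=A_k\,R_k\,b_k\,S_k\,B_k.
\]
Using Lemma~\ref{lem:factor}(1) with $L=R_k$, and Lemma~\ref{lem:factor}(2) with $H=S_k$, gives two expressions for this element:
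\begin{equation}\label{eq:two}
R_k\,W_k\,B_k\equiv T_k\equiv A_k\,V_k\,S_k.
\end{equation}
The first shows that $T_1\equiv W_1=T$, and the second that $T_n\equiv V_n=U$. For $k<n$, they give
\begin{align*}
T_k&\equiv A_kV_kS_k=(A_kB_{k+1})(R_{k+1}S_k),\\
T_{k+1}&\equiv R_{k+1}W_{k+1}B_{k+1}=(R_{k+1}S_k)(A_kB_{k+1}).
\end{align*}
Thus $T_k\sim T_{k+1}$, and $T_1,\dots,T_n$ is a path of length $n-1$ from $T$ to $U$.
\end{proof}

Lemma~\ref{lem:placlower} and Proposition~\ref{prop:placupper} together yield:

\begin{theorem}\label{thm:plac}
A connected component of $K(\plac_n)$ whose elements contain exactly $k\geq 1$ distinct symbols has diameter $k-1$. In particular, the maximum diameter of a connected component of $K(\plac_n)$ is $n-1$.
\end{theorem}

Each factor $R_{k+1}S_k$ moved in the proof is a row, so the bound holds even if only rows may be moved. When $U$ is itself a row, the construction repeatedly moves the top row of the tableau to the front. That operation is familiar as \emph{catabolism} in the Lascoux--Sch\"utzenberger theory of charge (see \cite{SW}), and the fact that a row can be reached in $n-1$ shifts is due to Choffrut \& Merca\c{s} \cite{ChM}. The new ingredient is \eqref{eq:two}, which lets this process share its shifts with the reverse of the dual process.

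\begin{example}
Let $T=2134$ and $U=2143$. The factorizations are
\begin{align*}
W_1&\equiv2\cdot1\cdot34, & W_2&\equiv3\cdot2\cdot4, & W_3&\equiv4\cdot3\cdot\varepsilon,\\
V_4&\equiv2\cdot4\cdot13, & V_3&\equiv1\cdot3\cdot2, & V_2&\equiv\varepsilon\cdot2\cdot1,
\end{align*}
and the resulting path is
\[
T=(21)(34)\sim3421\equiv(32)(14)\sim1432\equiv(413)(2)\sim2413\equiv U.
\]
\end{example}

\section{Sylvester monoid}\label{sec:sylv}

\subsection{Preliminaries}

The monoid $\sylv_n$, whose elements correspond to binary search trees \cite{HNT}, is defined by the relations
\[
cavb\equiv acvb\qquad(a\leq b<c,\ v\in\aA_n^*).
\]
Only this presentation is needed. Applying it repeatedly gives the following \emph{separation rule}: if the symbol $b$ occurs in $v$, then
\begin{equation}\label{eq:sep}
wv\equiv w_{\leq b}\,w_{>b}\,v\equiv w_{>b}\,w_{\leq b}\,v\qquad\text{for every word $w$.}
\end{equation}

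For a word $w$ containing $p-1$, let $\nu_p(w)$ be the number of symbols $p$ to the right of the last $p-1$. A defining relation can interchange $p-1$ and $p$ only when there is another $p-1$ further to the right. Hence congruent words have the same value of $\nu_p$. Call a word \emph{$p$-sorted} if no $p$ is to the left of a $p-1$. It follows that being $p$-sorted is also preserved by $\equiv$.

\begin{lemma}\label{lem:cut}
\begin{enumerate}
\item If $q$ is the least symbol of $w$, then $w\equiv X'q^{|w|_q}Y'$ for some words $X',Y'$ in symbols greater than $q$.
\item If $p\geq2$ occurs in $w$, then $w\equiv XpY$ for some words $X,Y$ such that $YX$ is $p$-sorted.
\end{enumerate}
\end{lemma}

\begin{proof}
For part~(1), apply \eqref{eq:sep} with $b=q$ to the prefix preceding the last $q$.

For part~(2), suppose first that $w$ is $p$-sorted, and factor it as $XpY$ at its last $p$. Then $X$ is $p$-sorted and $Y$ contains neither $p$ nor $p-1$, as required. Otherwise $w=u\,(p-1)\,v$, where $u$ contains $p$ and $v$ does not contain $p-1$. By \eqref{eq:sep},
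\[
w\equiv u_{>p-1}\,u_{\leq p-1}\,(p-1)\,v.
\]
Factor this word as $XpY$ at the last $p$ of $u_{>p-1}$. Then $X$ contains no $p-1$. Every $p$ in $Y$ lies in $v$, and so follows every $p-1$. Thus $YX$ is $p$-sorted.
\end{proof}

\subsection{Upper bound for diameters I: Growing a block}

The proof in \cite[\S~6]{CM} builds the target tree one symbol at a time, using shifts that never break up the part already built. That idea is retained here, and being $p$-sorted plays the role of condition P4 in that proof. However, the block built here does not depend on the target, and it gains two symbols with each shift.

Let $n\geq3$ and $m=\lceil n/2\rceil$. Define words $C_0,\dots,C_{m-2}$ by $C_0=\varepsilon$ and
\[
C_{r+1}=i^{\mu_i-1}\,C_r\,i\,q^{\mu_q},\qquad\text{where $i=m-r$ and $q=m+r+1$.}
\]
Thus $C_r$ depends only on the evaluation, and consists of all copies of the symbols $a$ with $m-r<a\leq m+r$.

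For $0\leq r\leq m-2$, say that an element is \emph{at stage $r$} if, with $i=m-r$, it is represented by a word
\[
L\,H\,C_r\,i,
\]
where $L$ is an $i$-sorted word in symbols at most $i$, and $H$ is a word in symbols greater than $m+r$.

\begin{lemma}\label{lem:grow}
Every element is related by $\sim$ to an element at stage $0$. For $r<m-2$, every element at stage $r$ is related by $\sim$ to an element at stage $r+1$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:cut}(2), any element is represented by a word $XmY$ with $YX$ being $m$-sorted. By \eqref{eq:sep},
\[
XmY\sim YXm\equiv(YX)_{\leq m}\,(YX)_{>m}\,m,
\]
which is at stage $0$.

Now let $LHC_ri$ be at stage $r<m-2$. Put $p=i-1\geq2$ and $q=m+r+1$. By Lemma~\ref{lem:cut},
\[
L\equiv XpY,\qquad H\equiv X'q^{\mu_q}Y',
\]
where $YX$ is $p$-sorted and the symbols of $X'$ and $Y'$ exceed $q$. The word $XpY$ is $i$-sorted because $L$ is. So $X$ contains no $i$, and $Y$ contains $\mu_i-1$ copies of $i$. Then
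\begin{align*}
LHC_ri&\equiv(X\,X'q^{\mu_q}p)\,(Y\,Y'C_r\,i)&&\text{by \eqref{eq:sep} with $b=i$}\\
&\sim Y\,Y'C_r\,i\,X\,X'q^{\mu_q}p\\
&\equiv(Y_{\leq p}X)\,\bigl(i^{\mu_i-1}\,Y'C_r\,i\,X'q^{\mu_q}\bigr)\,p&&\text{by \eqref{eq:sep} with $b=p$}\\
&\equiv(Y_{\leq p}X)\,(Y'X')\,\bigl(i^{\mu_i-1}C_r\,i\,q^{\mu_q}\bigr)\,p&&\text{by \eqref{eq:sep} with $b=q$}\\
&=(Y_{\leq p}X)\,(Y'X')\,C_{r+1}\,p.
\end{align*}
The word $Y_{\leq p}X$ is a subword of $YX$, so it is $p$-sorted, and its symbols are at most $p$. Hence the last word is at stage $r+1$.
\end{proof}

\subsection{Upper bound for diameters II: Result}

At the final stage $r=m-2$ one has $i=2$, and so $L=1^{\mu_1}2^{\mu_2-1}$. If $n$ is odd, then $H=n^{\mu_n}$, and there is only one element at this stage. If $n$ is even, then $H$ is a word in $n-1$ and $n$. By Lemma~\ref{lem:cut}(1), each element at the final stage is then one of
\[
Z_t=1^{\mu_1}2^{\mu_2-1}\;n^{\mu_n-t}\,(n-1)^{\mu_{n-1}}\,n^t\;C_{m-2}\,2\qquad(0\leq t\leq\mu_n).
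\]
The next lemma shows that $t$ can be decreased at the cost of a single extra shift, by modifying the last edge of a path.

\begin{lemma}\label{lem:even}
Let $n\geq4$ be even and $0\leq s\leq t\leq\mu_n$. If $T\sim Z_t$, then $T\sim^2Z_s$.
\end{lemma}

\begin{proof}
Let $d=t-s$, and let $\widehat w$ denote the result of deleting the last $d$ symbols $n$ from a word $w$. If $w\equiv w'$, then $\widehat w\equiv\widehat{w'}$. Indeed, in a defining relation $cavb\equiv acvb$ neither $a$ nor $b$ is $n$. So after the deletion the two words either coincide (if $c$ is deleted) or still differ by a defining relation.

Take words $x,y$ with $T\equiv xy$ and $Z_t\equiv yx$. Factor $z=yx$ as $z_1z_2$, where $z_1$ ends at the last $n-1$. Since $\nu_n(z)=\nu_n(Z_t)=t$, the word $z_2$ contains $t\geq d$ symbols $n$. The words $xy$ and $z_2z_1$ are rotations of each other. Using \eqref{eq:sep} with $b=n-1$ for the first and last congruences,
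\[
T\sim z_2z_1\equiv\widehat{z_2}\,n^dz_1\sim n^dz_1\widehat{z_2}=n^d\,\widehat z\equiv n^d\,\widehat{Z_t}\equiv Z_s.\qedhere
\]
\end{proof}

\begin{proposition}\label{prop:sylvupper}
If $T,U\in\sylv_n$ have the same evaluation, then $T\sim^{n-1}U$.
\end{proposition}

\begin{proof}
The case $n=1$ is trivial. If $n=2$, then by Lemma~\ref{lem:cut}(1) both elements are represented by rotations of $1^{\mu_1}2^{\mu_2}$, so $T\sim U$.

Let $n\geq3$. By Lemma~\ref{lem:grow}, each of $T$ and $U$ is joined to an element at the final stage by a sequence of $m-1\geq1$ shifts. If $n=2m-1$, that element is unique, so $T\sim^{2m-2}U$. If $n=2m$, then $T\sim^{m-1}Z_t$ and $U\sim^{m-1}Z_s$, where without loss of generality $s\leq t$. Applying Lemma~\ref{lem:even} to the last shift on the way from $T$ gives $T\sim^mZ_s$. Hence $T\sim^{2m-1}U$.
\end{proof}

\begin{theorem}\label{thm:sylv}
The maximum diameter of a connected component of $K(\sylv_n)$ is $n-1$.
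\end{theorem}

\begin{proof}
The upper bound is Proposition~\ref{prop:sylvupper}. As in \cite[\S~6.2]{CM}, the lower bound is given by $12\cdots n$ and $n\cdots21$: they lie in one component, and Lemma~\ref{lem:des} shows that their distance is at least $n-1$.
\end{proof}

\begin{example}
For the standard evaluation in rank $5$, the final stage consists of the element $15342$. The construction gives the paths
\begin{align*}
12345&\sim45123\equiv(142)(53)\sim53142\equiv15342,\\
54321&\sim21543\equiv(542)(13)\sim13542\equiv15342.
\end{align*}
In rank $4$, one has $1234\sim3412\equiv Z_1$ and $4321\sim1432=Z_0$. Lemma~\ref{lem:even} replaces the first of these edges by $1234\sim4123\equiv1243\sim4312\equiv Z_0$.
\end{example}

\section{Taiga monoid}

The monoid $\taig_n$, whose elements correspond to binary search trees with multiplicities \cite{Priez}, is the quotient of $\sylv_n$ by the further relations $bavb\equiv abvb$, for $a,b\in\aA_n$ and $v\in\aA_n^*$.

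\begin{theorem}\label{thm:taig}
The maximum diameter of a connected component of $K(\taig_n)$ is $n-1$.
\end{theorem}

\begin{proof}
The quotient map $\sylv_n\to\taig_n$ preserves evaluations and the relation $\sim$, so the upper bound follows from Proposition~\ref{prop:sylvupper}. The further relations do not apply to standard words, so Lemma~\ref{lem:des} again gives the lower bound.
\end{proof}

\section{Baxter monoid}\label{sec:baxt}

\subsection{Preliminaries}

The monoid $\baxt_n$, whose elements correspond to pairs of twin binary search trees, is defined by the relations
\begin{align*}
cudavb&\equiv cuadvb\quad(a\leq b<c\leq d),\\
budavc&\equiv buadvc\quad(a<b\leq c<d),
\end{align*}
for $u,v\in\aA_n^*$; see \cite[Definition~3.1]{Giraudo}. Together these say that adjacent symbols $a$ and $z$, with $a<z$, may be interchanged provided that there are two \emph{witnesses}: a symbol in the interval $(a,z]$ to the left of the pair, and a symbol in $[a,z)$ to its right. Call such an interchange a \emph{swap}.

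It is convenient to tell equal symbols apart. A \emph{necklace} is a circular arrangement of the letters $i_h$, for $i\in\aA_n$ and $h\in\Z/\mu_i\Z$, in which the next copy of $i$ after $i_h$ is always $i_{h+1}$. The subscript $h$ is the \emph{label}. A \emph{labelling} of a word is a necklace obtained by joining the ends of the word and assigning labels.

A \emph{step} consists of cutting a necklace to form a word, performing any number of swaps, and joining the ends again. Labels move with their letters. Swaps never interchange equal symbols, so the result is a necklace. Steps are reversible.

\begin{lemma}\label{lem:steps}
If $u$ and $v$ lie in the same component of $K(\baxt_n)$, then every labelling of $u$ can be turned into a labelling of $v$ by steps. Conversely, if some labelling of $u$ can be turned into a labelling of $v$ by $r$ steps, then $u\sim^{r+1}v$.
\end{lemma}

\begin{proof}
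If $u\equiv xy$ and $v\equiv yx$, then one step leads from $u$ to $xy$, which gives the same circle as $yx$, and another leads from there to $v$. Conversely, $r$ steps give words with
\[
u\sim w_1\equiv w_1'\sim w_2\equiv w_2'\sim\dots\sim w_r\equiv w_r'\sim v.\qedhere
\]
\end{proof}

\subsection{Invariants of necklaces}

Call $i$ a \emph{singleton} if $\mu_i=1$. For a singleton $i$ with $1<i<n$, read once round the necklace starting from $i$. Set $\sigma_i=1$ if some $i+1$ is read before some $i-1$, and $\sigma_i=0$ otherwise. This does not depend on the labels.

For $2\leq i\leq n$, an \emph{anchor} for $i$ is a pair $(g,h)$ such that $i_h$ is the first letter after $(i-1)_g$ whose symbol is $i-1$ or $i$. Anchors always exist. Define $\tau_i$ from an anchor $(g,h)$ according to the \emph{kind} of $i$:
\begin{center}
\begin{tabular}{cll}
\toprule
\textit{Kind} & \textit{Condition} & $\tau_i$\\
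\midrule
A & $\mu_{i-1}=1$ & $h\in\Z/\mu_i\Z$\\
B & $\mu_{i-1}\geq2$ and $\mu_i=1$ & $g\in\Z/\mu_{i-1}\Z$\\
C & $\mu_{i-1}=\mu_i=2$ & $g+h\in\Z/2\Z$\\
D & $\mu_{i-1},\mu_i\geq2$, not both $2$ & $0$\\
\bottomrule
\end{tabular}
\end{center}
For kinds A and B the anchor is unique. For kind C there is either one anchor or two of the form $(g,h)$ and $(g+1,h+1)$. So $\tau_i$ is well defined.

\begin{lemma}\label{lem:invariant}
Steps preserve every $\sigma_i$ and every $\tau_i$.
\end{lemma}

\begin{proof}
A swap of $i-1$ with $i$ needs another $i$ on the left and another $i-1$ on the right. So no such swap occurs if $i$ has kind A or B, and then the anchor is unchanged. Suppose $i$ has kind C. The subword formed by the four copies of $i-1$ and $i$ begins with some $i_h$ and ends with some $(i-1)_g$, and these two letters do not move. Thus $(g,h)$ is an anchor before and after the swap. Other swaps do not affect the anchors for $i$.

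Now let $i$ be a singleton with $1<i<n$. It cannot be swapped with $i-1$ or $i+1$, so only a swap of $i-1$ with $i+1$ could alter $\sigma_i$. If $i$ is to the left of this pair, the right witness is another $i-1$, which comes after the pair when reading from $i$. If $i$ is to the right of the pair, the left witness is another $i+1$, which comes before the pair when reading from $i$. In both cases $\sigma_i=1$ before and after the swap.
\end{proof}

\begin{proposition}\label{prop:necklace}
Two necklaces with the same values of all $\sigma_i$ and $\tau_i$ are joined by at most $7(n-1)$ steps. Every choice of values for the $\sigma_i$ and $\tau_i$ is attained by some necklace.
\end{proposition}

\begin{proof}
Use induction on $n$. For $n=1$ there is only one necklace. Let $n\geq2$, and write $c=n-1$ and $d=n$. Let $\overline N$ denote the result of deleting every $d$ from a necklace $N$. This deletion discards $\tau_d$ and $\sigma_c$ (if defined), and preserves the other invariants.

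\medskip\noindent\textit{Expansions.}
Let $D_h=d_hd_{h+1}\cdots d_{h+\mu_d-1}$. An \emph{expansion} is a map $\varphi$ from necklaces over $\aA_{n-1}$ to necklaces over $\aA_n$ that replaces one specified letter $c_g$ by a specified block $c_gD_h$ or $D_hc_g$. The block $c_gD_h$ produces the anchor $(g,h)$ for $d$. If $c$ is a singleton and $n\geq3$, the blocks $cD_h$ and $D_hc$ both give $\tau_d=h$, and they give $\sigma_c=1$ and $\sigma_c=0$ respectively. The second assertion follows by induction.

If $M$ and $M'$ differ by one step, then so do $\varphi(M)$ and $\varphi(M')$. Indeed, the witnesses for a swap of $c_g$ with a symbol $a<c$ lie in $(a,c]$ and $[a,c)$. They therefore also allow each $d$ in the block to pass $a$. All other swaps keep their witnesses.

Let $N$ and $N'$ have the same invariants. By induction, $\overline N$ and $\overline{N'}$ are joined by at most $7(n-2)$ steps. It thus suffices to find one expansion $\varphi$ such that
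\begin{equation}\label{eq:goal}
\text{$N$ is within $5$ steps of $\varphi(\overline N)$, and $N'$ is within $2$ steps of $\varphi(\overline{N'})$.}
\end{equation}
The steps used for this will move only copies of $d$.

\medskip\noindent\textit{Redistribution.}
Suppose a necklace has a factor $c_gd_h$. Cutting between these letters gives a word $d_h\cdots c_g$. Its two ends are witnesses for a swap of any interior $d$ with any interior smaller symbol. So in one step the copies of $d$ other than $d_h$ can be moved to arbitrary interior positions, keeping their order. In particular, one step suffices for either of the following:
\begin{itemize}
\item[R1] gathering all copies of $d$ into the block $c_gD_h$;
\item[R2] creating the factor $c_{g'}d_{h'}$, for any given $g'\neq g$ and $h'\neq h$.
\end{itemize}
For R2, put the copies of $d$ preceding $d_{h'}$ at the start of the word, and the rest immediately after $c_{g'}$.

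\medskip\noindent\textit{Case 1: $\mu_c=1$.}
Let $h=\tau_d$. If $n=2$, then $N$ and $N'$ both equal $cD_h$. So suppose $n\geq3$, and let $b=n-2$.

If $\sigma_c=0$, cut just after $c$. Every $d$ is then to the right of every $b$. Hence each $d$ can move rightwards as far as $c$, with a $b$ and the final $c$ as witnesses. This forms the block $D_hc$ in one step.

If $\sigma_c=1$, cut just before $c$. The first $d$, namely $d_h$, has a $b$ to its right. Hence it can move leftwards as far as $c$, with the initial $c$ and this $b$ as witnesses. Now R1 forms the block $cD_h$, after two steps in all.

The block obtained is the same for $N$ and $N'$, so \eqref{eq:goal} holds.

\medskip\noindent\textit{Case 2: $\mu_c\geq2$.}
Let $(g,h)$ and $(g',h')$ be anchors for $d$ in $N$ and $N'$, and let $\varphi$ replace $c_{g'}$ by $c_{g'}D_{h'}$. Cut $N$ just before $c_g$. The symbols between $c_g$ and $d_h$ are less than $c$, and there is another $c$ to the right of $d_h$. So one step moves $d_h$ leftwards to create the factor $c_gd_h$. Likewise one step creates $c_{g'}d_{h'}$ in $N'$, and then R1 gives $\varphi(\overline{N'})$.

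It remains to pass from $(g,h)$ to $(g',h')$ by at most three uses of R2, each of which changes both coordinates. A final use of R1 then gives $\varphi(\overline N)$, after at most five steps in all.

If $d$ has kind B, the two pairs are equal. If $d$ has kind C, they are equal or differ in both coordinates. If $d$ has kind D, one coordinate has at least three possible values and the other at least two. By symmetry, suppose the second has at least three. When $g=g'$, go by way of $(g'',h'')$ with $g''\neq g$ and $h''\notin\{h,h'\}$, which takes two uses of R2. When $g\neq g'$, one use of R2 makes the first coordinate $g'$, and two more suffice. Thus \eqref{eq:goal} holds.
\end{proof}

\subsection{Components and diameters}

It remains to remove the dependence on labels. A labelling is \emph{normal} if $\tau_i=0$ for every $i$ of kind A or C. For such an $i$, given the labels of $i-1$, there is exactly one way to label $i$ so that $\tau_i=0$. So every word has a normal labelling, obtained by labelling $1,2,\dots,n$ in turn.

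Call $i$ \emph{rigid} if it has kind A, or if it has kind C and $i-1$ is rigid. The symbol $1$ is not rigid. All normal labellings of a word agree on the rigid symbols. Let $J$ be the set of $j$ of kind B such that $j-1$ is rigid. For $j\in J$, define $\omega_j(u)\in\Z/\mu_{j-1}\Z$ to be the value of $\tau_j$ in any normal labelling of $u$.

\begin{theorem}\label{thm:baxt}
\begin{enumerate}
\item Two words $u,v$ with evaluation $(\mu_1,\dots,\mu_n)$, where every $\mu_i\geq1$, lie in the same connected component of $K(\baxt_n)$ if and only if $\sigma_i(u)=\sigma_i(v)$ for every singleton $i$ with $1<i<n$, and $\omega_j(u)=\omega_j(v)$ for every $j\in J$.
\item The number of components with this evaluation is $2^s\prod_{j\in J}\mu_{j-1}$, where $s$ is the number of singletons $i$ with $1<i<n$.
\item The maximum diameter of a connected component of $K(\baxt_n)$ is at least $\lfloor n/2\rfloor$ and at most $7n-6$.
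\end{enumerate}
\end{theorem}

\begin{proof}
Suppose $u$ and $v$ lie in the same component. By Lemmata~\ref{lem:steps} and~\ref{lem:invariant}, a normal labelling of $u$ is carried by steps to a labelling of $v$ with the same invariants. That labelling is therefore normal, and $u$ and $v$ have the same $\sigma_i$ and $\omega_j$.

Conversely, suppose these values agree, and take normal labellings of $u$ and $v$. They can differ only in values $\tau_j$ where $j$ has kind B and $j-1$ is not rigid. For such a $j$, let $i\leq j-1$ be least such that all of $i+1,\dots,j-1$ have kind C. The symbol $i$ is not of kind C, by minimality. It is not of kind B, because $\mu_i=\mu_{j-1}\geq2$. It is not of kind A, because $j-1$ is not rigid. So $i=1$ or $i$ has kind D. Adding a constant $r$ to all labels of the symbols $i,\dots,j-1$ therefore adds $r$ to $\tau_j$ and changes no other invariant.

Doing this for each such $j$ yields labellings of $u$ and $v$ with identical invariants. By Proposition~\ref{prop:necklace} and Lemma~\ref{lem:steps}, $u\sim^{7n-6}v$. This proves part~(1) and the upper bound in part~(3). Part~(2) follows from part~(1) and the second assertion of Proposition~\ref{prop:necklace}.

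For the lower bound, let $u=12\cdots n$ and $v=\cdots(67)(45)(23)1$, where the leftmost group is the single symbol $n$ if $n$ is even. Both words have $\sigma_i=1$ for $1<i<n$, and $J$ is empty, so they lie in the same component. Since $\des(u)=0$ and $\des(v)=\lfloor n/2\rfloor$, Lemma~\ref{lem:des} completes the proof.
\end{proof}

\begin{example}
For $n\geq2$, the standard elements of $\baxt_n$ form $2^{n-2}$ components, distinguished by the circular orders of the triples $\{i-1,i,i+1\}$. This accounts for the separation of $123$ from $132$, and of $1234$ from $1243$, observed in \cite[\S~9]{CM}. (In the standard case, steps amount to commuting neighbours on the circle that differ by at least $3$. This case of the classification can thus also be viewed as an instance of toric equivalence of acyclic orientations \cite{Pretzel,DMR}.)

The invariants $\omega_j$ appear only when symbols are repeated. The evaluation $(1,\mu,1)$ with $\mu\geq2$ has $\mu$ components. The evaluation $(1,2,2,1)$ has two, whereas $(1,2,3,1)$ has only one.
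\end{example}

\section{Questions}

No attempt has been made to optimize the constant $7$ in Proposition~\ref{prop:necklace}.

\begin{question}
What is the exact maximum diameter of a connected component of $K(\baxt_n)$?
\end{question}

Theorem~\ref{thm:plac} gives the diameter of every component in the plactic case, while Theorem~\ref{thm:sylv} gives only the maximum.

\begin{question}
How does the diameter of a connected component of $K(\sylv_n)$ depend on its evaluation?
\end{question}

\end{document}
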